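\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\VV}{\mathbb{V}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\nn}{\mathcal{N}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\hf}{\mathfrak{h}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\mipo}{\operatorname{MiPo}}
\newcommand{\Hfour}{\textup{(H4)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}

\title{Generic Vector Space Endomorphisms:\\ When Does the Model Companion Exist?}
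\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $T$ be a model-complete theory that defines an infinite $K$-vector space $\VV$, and let $T^C_\theta$ be its expansion by an endomorphism of $\VV$ subject to a non-trivial kernel configuration $C$. Chini proved that $T^C_\theta$ has a model companion if $T$ satisfies a definability condition \Hfour{}. He conjectured the converse for o-minimal expansions of ordered groups and left it open for general theories. We prove the conjecture. We also show that, in the non-linear o-minimal case, the model companion exists exactly when $\VV$ has no definable local one-parameter subgroup. For general theories, we show that the converse holds unless $K$ is infinite and $C$ is given by an irreducible minimal polynomial. For every such $K$ and $C$ we construct a complete theory for which it fails.
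\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the model companion of a theory expanded by an endomorphism of a definable vector space. The construction is due to Chini \cite{Chi25}, who treats the o-minimal case in \cite{Chi26c}. Our goal is to complete the classification given there, and to determine when his sufficient condition for the existence of the model companion is necessary.

We first recall the earlier results. Let $T$ be a model-complete theory with an infinite $\varnothing$-definable $K$-vector space $\VV$. A \emph{kernel configuration} $C$ prescribes relations between the kernels of polynomials in an endomorphism $\theta$ of $\VV$, and $T^C_\theta$ is the theory of models of $T$ equipped with such an endomorphism. One calls $C$ \emph{trivial} if it forces $\theta$ to be a scalar. By \cite{Chi25}, the theory $T^C_\theta$ has a model companion $T\theta^C$ whenever $T$ satisfies the condition \Hfour{} of d'Elb\'ee \cite{dEl21}. This condition says that, in a definable family of subsets of $\VV^n$, being covered by finitely many $K$-affine hyperplanes is a definable property of the parameter.

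The main theorem of \cite{Chi26c} divides the o-minimal expansions of ordered groups into three classes: the linear theories, the non-linear theories with \Hfour{}, and the non-linear theories without \Hfour{}. It describes $T\theta^C$ for the first two classes and makes no assertion about the third. Chini conjectures that no model companion exists in the third class. Using work of Block Gorman \cite{Blo23}, he proves this when $K=\mathbb{Q}$ and $\VV$ is an interval with continuous operations \cite[Theorem 4.10]{Chi26c}.

We prove the conjecture for all $K$ and $\VV$, and we replace \Hfour{} by a concrete condition on $\VV$. A non-linear o-minimal expansion of an ordered group defines a real closed field $R$ on an interval. By a \emph{local one-parameter subgroup} of $\VV$ we mean a non-zero map $\gamma$ from an interval $(-\epsilon,\epsilon)\subseteq R$ to $\VV$, definable with parameters, such that $\gamma(s+t)=\gamma(s)+\gamma(t)$ whenever both sides are defined.

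\begin{theoremi}[Section \ref{sec_trichotomy}]\label{thm_A}
Let $C$ be non-trivial, and let $T$ be a complete and model-complete o-minimal expansion of the theory of ordered groups. Then exactly one of the following holds:
\begin{enumerate}[(i)]
\item $T$ is linear. In this case $T\theta^C$ exists and is distal.
\item $T$ is non-linear and $\VV$ has no local one-parameter subgroup. In this case $T\theta^C$ exists, has $\operatorname{TP}_2$ and $\operatorname{SOP}$, and is $\operatorname{NATP}$.
\item $T$ is non-linear and $\VV$ has a local one-parameter subgroup. In this case $T^C_\theta$ has no model companion.
\end{enumerate}
\end{theoremi}

\noindent Case (i) and the neostability properties in (ii) are Chini's \cite{Chi26b,Chi26c}. The new assertions are the existence in (ii) and the non-existence in (iii). For $\VV=(R_{>0},\cdot)$, the local one-parameter subgroups are rescaled partial exponential functions, so the dividing line specializes to that of \cite[Theorem A]{Blo23}.

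Whether \Hfour{} is necessary for an arbitrary theory $T$ is stated as an open problem in \cite[Section 4.3]{Chi26c}. Elimination of $\exists^\infty x\in\VV$ is known to be necessary \cite[Theorem 3.6]{Chi26a}. This settles the problem for finite $K$, where that condition is equivalent to \Hfour{} (see \cite{dEl21}). For expansions by a generic predicate for a reduct, d'Elb\'ee notes a weak converse to his existence theorem \cite[Section 1]{dEl21}, following Chatzidakis and Pillay \cite{CP98}.

Call $C$ \emph{irreducible} if it says that $f[\theta]=0$ for an irreducible polynomial $f$ of degree at least $2$. The next two theorems answer the general question.

\begin{theoremi}[Theorems \ref{thm_nonirr} and \ref{thm_irr}]\label{thm_B}
Let $T$ be model-complete and let $C$ be non-trivial. Assume that $C$ is not irreducible, or that $K$ is finite, or that $\acl$ has the exchange property in $T$. Then $T^C_\theta$ has a model companion if and only if $T$ satisfies \Hfour{}.
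\end{theoremi}

\begin{theoremi}[Section \ref{sec_counter}]\label{thm_C}
Let $K$ be an infinite field and let $n\geq3$. There is a complete and model-complete expansion $T$ of the theory of $K$-vector spaces such that $T$ does not satisfy \Hfour{}, but $T^C_\theta$ has a model companion for every irreducible $C$ of degree less than $n$.
\end{theoremi}

\noindent Thus, for given $K$ and non-trivial $C$, the condition \Hfour{} is necessary for all theories $T$ if and only if $K$ is finite or $C$ is not irreducible. Our argument also shows that \Hfour{} is always necessary for the expansion by a generic subspace (Corollary \ref{cor_subspace}).

To prove Theorem \ref{thm_B}, we use $\theta$ to express that a set is not covered by finitely many hyperplanes. One case rests on Chini's observation that kernels behave like generic subspaces \cite{Chi26a}. The criterion in Theorem \ref{thm_A} comes from differentiating a family of local subgroups in its parameter; this is in the spirit of the uniform finiteness results derived from Ax's theorem \cite{Ax71,Zil02}. The theory in Theorem \ref{thm_C} is a generic structure omitting linear configurations, loosely analogous to the generic graphs of Cherlin, Shelah, and Shi \cite{CSS99}.

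\section{Preliminary Results}

\subsection{The Setting}

Throughout, $T$ is a model-complete $L$-theory, $K$ is a field, and $\VV$ is an infinite $K$-vector space that is $\varnothing$-definable in $T$. Its elements may be tuples. We write $\VV$ and $\VV'$ for its interpretations in $\mm$ and $\mm'$. ``Definable'' means $L$-definable with parameters, and $\acl$, $\dcl$, and dimension refer to $L$. A \textbf{family} $(Y_w)$ is given by an $L$-formula $\psi(x;w)$. For $\lambda\in K^n$ and $x\in\VV^n$ we set $\lambda\cdot x:=\sum_i\lambda_ix_i$. Endomorphisms act on tuples coordinatewise.

\begin{definition}[\cite{Chi25}]
A \textbf{kernel configuration} $C$ assigns a value $C(f)\in\mathbb{N}\cup\{\infty\}$ to each monic irreducible $f\in K[X]$. It also has a degree $\deg(C)>0$, which is either $\infty$ or the finite number $\sum_fC(f)\deg(f)$.
\begin{enumerate}[(i)]
\item If $\deg(C)<\infty$, set $\mipo(C):=\prod_ff^{C(f)}$. A \textbf{$C$-endomorphism} is an endomorphism $\theta$ with $\mipo(C)[\theta]=0$.
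\item If $\deg(C)=\infty$, a \textbf{$C$-endomorphism} is an endomorphism $\theta$ such that $f^{C(f)}[\theta]$ and $f^{C(f)+1}[\theta]$ have the same kernel whenever $C(f)<\infty$.
\end{enumerate}
The theory $T^C_\theta$, in the language $L_\theta=L\cup\{\theta\}$, is $T$ together with ``$\theta$ is a $C$-endomorphism of $\VV$''. We call $C$ \textbf{trivial} if $\deg(C)=1$, and \textbf{irreducible} if $2\leq\deg(C)<\infty$ and $\mipo(C)$ is irreducible.
\end{definition}

\noindent Direct sums of $C$-endomorphisms are $C$-endomorphisms. The theory $T^C_\theta$ is inductive \cite[Lemma 3.2]{Chi25}, so its model companion, if it exists, axiomatizes its existentially closed models.

\begin{fact}[Lemma 2.18 in \cite{Chi25}]\label{fact_extend}
A $C$-endomorphism of a vector space $E$ extends to a $C$-endomorphism of any vector space $E'\supseteq E$ with $\dim_K(E'/E)$ infinite.
\end{fact}

\begin{fact}[\cite{Neu54}]\label{fact_neumann}
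A group is not a finite union of cosets of subgroups of infinite index.
\end{fact}

\subsection{Free Sets and (H4)}

\begin{definition}
A \textbf{hyperplane} is a set $\{x\in\VV^n:\lambda\cdot x=u\}$ with $\lambda\in K^n\setminus\{0\}$ and $u\in\VV$. It is an \textbf{$S$-hyperplane} if $\lambda\in S$. A definable set $Y\subseteq\VV^n$ is \textbf{free} if it is not covered by finitely many hyperplanes. The theory $T$ satisfies $\Hfour{}_n$ if, for every family $(Y_w)$ of subsets of $\VV^n$, some $L$-formula expresses in all models of $T$ that $Y_w$ is free. It satisfies \Hfour{} if it satisfies $\Hfour{}_n$ for all $n$.
\end{definition}

\noindent By compactness, $Y$ is free if and only if, in some elementary extension, it contains a tuple that is linearly independent over $\VV$. Hence products of free sets are free. Freeness is also invariant under translations and under $\operatorname{GL}_n(K)$.

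\begin{fact}[Theorem 3.39 in \cite{Chi25}]\label{fact_suff}
If $T$ satisfies \Hfour{}, then every $T^C_\theta$ has a model companion.
\end{fact}

\noindent The next lemma is a special case of Chini's description of the existentially closed models \cite[Theorem 3.32]{Chi25}. We include the short proof.

\begin{lemma}\label{lem_realize}
Let $(\mm,\theta)$ be an existentially closed model of $T^C_\theta$.
\begin{enumerate}[(i)]
\item If $r\leq\deg(C)$, then every free $Y\subseteq(\VV^m)^r$ contains a tuple $(y,\theta y,\dots,\theta^{r-1}y)$ with $y\in\VV^m$.
\item If $C(f)>0$, then every free $Y\subseteq\VV^n$ meets $\Ker(f[\theta])^n$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), let $N$ be $K[X]^m$ if $\deg(C)=\infty$ and $(K[X]/(\mipo(C)))^m$ otherwise, and let $u:=(e,Xe,\dots,X^{r-1}e)$, where $e$ lists the standard generators. In (ii), let $N:=(K[X]/(f))^n$ and let $u$ list the standard generators. In both cases $X$ acts on $N$ as a $C$-endomorphism, and $u$ is $K$-linearly independent.

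Take a large $\mm'\succ\mm$ and a point $a$ of $Y$ in $\mm'$ that is linearly independent over $\VV$. Embed $\VV\oplus N$ into $\VV'$ over $\VV$, with infinite codimension, so that $u\mapsto a$. By Fact \ref{fact_extend}, the endomorphism $\theta\oplus X$ extends to a $C$-endomorphism of $\VV'$. The tuple $a$ now has the required form, and we conclude by existential closedness.
\end{proof}

\begin{lemma}\label{lem_compact}
Let $T^*$ be either $T$ or a model companion of $T^C_\theta$, and let $(Y_w)$ be a family of subsets of $\VV^n$. All formulas below are in the language of $T^*$, and implications are meant in all models of $T^*$.
\begin{enumerate}[(i)]
\item If $\chi(w)$ implies that $Y_w$ is not free, then there is a finite $S\subseteq K^n\setminus\{0\}$ such that $\chi(w)$ implies that $Y_w$ is covered by finitely many $S$-hyperplanes.
\item Suppose that every $b$ in a model of $T^*$ with $Y_b$ free satisfies some formula $\sigma(w)$ which implies that $Y_w$ is free. Then an $L$-formula expresses in all models of $T$ that $Y_w$ is free.
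\end{enumerate}
\end{lemma}
\begin{proof}
For finite $S$ and $N\in\mathbb{N}$, let $\beta_{S,N}(w)$ be the $L$-formula saying that $Y_w$ is covered by at most $N$ many $S$-hyperplanes. These formulas form a directed system whose disjunction says that $Y_w$ is not free. So (i) follows by compactness.

In (ii), the formulas $\sigma$ and $\beta_{S,N}$ cover the type space of $T^*$, so finitely many of them do. Hence a single $\neg\beta_{S,N}$ expresses freeness in all models of $T^*$. Every model of $T$ embeds $L$-elementarily into a model of $T^*$, so the same formula works for $T$.
\end{proof}

\subsection{A Reduction for (H4)}

\begin{lemma}\label{lem_acl}
If a $B$-definable set $Y\subseteq\VV^n$ contains a tuple $a$ that is linearly independent over $\VV\cap\acl(B)$, then $Y$ is free.
\end{lemma}
\begin{proof}
Work in a monster model, and consider finitely many hyperplanes $\lambda_i\cdot x=u_i$. The automorphisms over $B$ that send $\lambda_i\cdot a$ to $u_i$ form, if there are any, a coset of the stabilizer of $\lambda_i\cdot a$. This stabilizer has infinite index, because $\lambda_i\cdot a\notin\acl(B)$. By Fact \ref{fact_neumann}, some conjugate of $a$ over $B$ lies on none of the hyperplanes.
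\end{proof}

\begin{lemma}\label{lem_reduction}
Let $n\geq2$ and assume $\Hfour{}_r$ for all $r<n$. Let $(Y_w)$ be a family of subsets of $\VV^n$, and let $Y_b$ be free. Then one of the following holds:
\begin{enumerate}[(i)]
\item Some $L$-formula $\sigma(w)$ true of $b$ implies that $Y_w$ is free.
\item For every finite $S\subseteq K^n\setminus\{0\}$ there is a family $Y'_w\subseteq Y_w$ such that $Y'_b$ is free and, in all models, the maps $x\mapsto\mu\cdot x$ with $\mu\in S$ have finite fibers on every $Y'_w$.
\end{enumerate}
\end{lemma}
\begin{proof}
In an elementary extension, choose $a\in Y_b$ linearly independent over $\VV\cap\acl(b)$. Suppose first that $a\in\acl(b,\mu\cdot a)$ for all non-zero $\mu\in K^n$. Then we obtain (ii) by intersecting $Y_w$ with formulas that witness this for $\mu\in S$ and that are algebraic for all values of their parameters. The set $Y'_b$ is free by Lemma \ref{lem_acl}.

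Otherwise, for some $\mu\neq0$, the subspace $\Lambda:=\{\lambda\in K^n:\lambda\cdot a\in\acl(b,\mu\cdot a)\}$ has dimension $r$ with $0<r<n$. After a linear change of coordinates, $\Lambda=K^r\times\{0\}$. Write $a=(a',a'')$ accordingly. Then $\acl(ba')=\acl(b,\mu\cdot a)$, and $a''$ is linearly independent over $\VV\cap\acl(ba')$. By $\Hfour{}_{n-r}$, the sets
$$Z_w:=\{y\in\VV^r:\text{the fiber of $Y_w$ over $y$ is free}\}$$
form a family. Lemma \ref{lem_acl} shows that $a'\in Z_b$, and then that $Z_b$ is free. By $\Hfour{}_r$, some formula $\sigma(w)$ says that $Z_w$ is free.

This formula implies that $Y_w$ is free. Indeed, choose $y\in Z_w$ in $\mm'\succ\mm$ linearly independent over $\VV$. Then choose $z$ in the fiber over $y$, in a further extension, linearly independent over $\VV'$. The point $(y,z)\in Y_w$ is linearly independent over $\VV$.
\end{proof}

\section{The Necessity of (H4)}

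In this section $C$ is non-trivial, and we assume that $T^C_\theta$ has a model companion $T^*$. Together with Fact \ref{fact_suff}, the two theorems below give Theorem \ref{thm_B}.

\subsection{The Non-Irreducible Case}

\begin{lemma}\label{lem_subspace}
Let $G\subseteq\VV$ be a subspace of infinite index such that every free subset of $\VV^n$ meets $G^n$. Then a definable set $Y\subseteq\VV^n$ is free if and only if $Y+G^n=\VV^n$.
\end{lemma}
\begin{proof}
If $Y$ is free and $c\in\VV^n$, then $c-Y$ is free and so meets $G^n$. If $Y$ is covered by finitely many hyperplanes $\lambda_i\cdot x=u_i$, then $Y+G^n$ is covered by the sets $\{x:\lambda_i\cdot x\in u_i+G\}$. These are cosets of subgroups of infinite index, so they do not cover $\VV^n$ by Fact \ref{fact_neumann}.
\end{proof}

\begin{theorem}\label{thm_nonirr}
If $C$ is not irreducible, then $T$ satisfies \Hfour{}.
\end{theorem}
\begin{proof}
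By Lemma \ref{lem_compact}(ii), it suffices to express the freeness of $Y\subseteq\VV^n$ by an $L_\theta$-formula, uniformly in the models of $T^*$.

Suppose that $C(f)>0$ for some $f=\sum_if_iX^i$. Since $C$ is neither trivial nor irreducible, we have $\deg(f)<\deg(C)$. For finite $A\subseteq\VV$, the set $\{(x_0,\dots,x_{\deg(f)}):\sum_if_ix_i\notin A\}$ is free. By Lemma \ref{lem_realize}(i), the image of $f[\theta]$ is therefore infinite, so $G:=\Ker(f[\theta])$ has infinite index. By Lemmas \ref{lem_realize}(ii) and \ref{lem_subspace}, $Y$ is free if and only if $Y+G^n=\VV^n$.

Now suppose that $C(f)=0$ for all $f$. Then $\deg(C)=\infty$, and $\rho[\theta]$ is injective for every non-zero $\rho\in K[X]$. Write $\nabla y:=(y,\theta y,\dots,\theta^{n-1}y)$ and $Z:=\{y\in\VV:\nabla y\in Y\}$. We claim that $Y$ is free if and only if $Z+\theta^n(Z)=\VV$.

By injectivity, each hyperplane contains $\nabla y$ for at most one $y$. So $Z$ is finite if $Y$ is not free. If $Y$ is free and $c\in\VV$, then $Y\times(\nabla c-Y)$ is free. By Lemma \ref{lem_realize}(i), it contains a tuple $(\nabla y,\nabla\theta^ny)$. Thus $y\in Z$ and $c-\theta^ny\in Z$, which proves the claim.
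\end{proof}

\begin{corollary}\label{cor_subspace}
The expansion $T_V$ of $T$ by a predicate for a subspace of $\VV$ has a model companion if and only if $T$ satisfies \Hfour{}.
\end{corollary}
\begin{proof}
That \Hfour{} suffices is known, see \cite{dEl21} and \cite[Section 5]{Chi26a}. Conversely, let $(\mm,G)$ be an existentially closed model of $T_V$. If $a$ in $\mm'\succ\mm$ is linearly independent over $\VV$, then both $(\mm',G)$ and $(\mm',G+\langle a\rangle_K)$ extend $(\mm,G)$. Hence $G$ satisfies the hypotheses of Lemma \ref{lem_subspace}, and freeness is uniformly definable in the model companion. The proof of Lemma \ref{lem_compact}(ii) now gives \Hfour{}.
\end{proof}

\subsection{The Irreducible Case}

Let $C$ be irreducible, and set $F:=K[X]/(\mipo(C))$ and $d:=[F:K]\geq2$. A $C$-endomorphism is then the same as an $F$-vector space structure extending the $K$-structure. In every model of $T^*$ we have
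\begin{equation}\label{eq_sum}
Y\subseteq\VV^n\text{ is free}\quad\Longrightarrow\quad Y+\theta(Y)=\VV^n.
\end{equation}
Indeed, for $c\in\VV^n$, the free set $Y\times(c-Y)$ contains a tuple $(y,\theta y)$ by Lemma \ref{lem_realize}(i). The converse of \eqref{eq_sum} is false, as a union of two non-parallel hyperplanes shows. We prove that it nearly holds for sets of small dimension.

In the next two lemmas, $\acl$ has the exchange property and $\delta:=\dim(\VV)\geq1$.

\begin{lemma}\label{lem_small}
Let $(\mm,\theta)\models T^*$ and $n\geq2$. Suppose that a definable set $Y\subseteq\VV^n$ is not free, that $\dim(Y)\leq\delta$, and that $Y+\theta(Y)=\VV^n$. Then $n=2$ and $\dim(Y)=\delta$.
\end{lemma}
\begin{proof}
In a large elementary extension of $\mm$, choose vectors $c_{i,j}$, for $1\leq i\leq n$ and $0\leq j<d$, whose joint dimension over $M$ is $nd\delta$. Let $E$ be the $K$-span of $\VV$ and these vectors. Completing to a basis of $E$ over $\VV$, we see that
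\begin{equation}\label{eq_generic}
\dim(u_1\dots u_r/M)=r\delta\quad\text{whenever $u_1,\dots,u_r\in E$ are $K$-linearly independent over $\VV$.}
\end{equation}
Extend the $F$-structure from $\VV$ to $E$ by setting $\theta^jc_{i,0}=c_{i,j}$. Then $c:=(c_{1,0},\dots,c_{n,0})$ is an $F$-basis of $E$ over $\VV$.

Let $A$ be the $K$-space of all vectors algebraic over $M\cup E$, and let $B$ be a $K$-basis of $A$ over $E$. Choosing new independent vectors as the $\theta^jb$, for $b\in B$ and $0<j<d$, we extend the $F$-structure so that $B$ is $F$-linearly independent over $E$. By Fact \ref{fact_extend}, all of this embeds into some $(\mm',\theta)\models T^*$. As $T^*$ is model-complete, $(\mm,\theta)\prec(\mm',\theta)$. So $c=x+\theta y$ for some points $x,y$ of $Y$ in $\mm'$.

Since $Y$ is not free, there are non-zero $\lambda,\mu\in K^n$ with $\lambda\cdot x\in\VV$ and $\mu\cdot y\in\VV$. Hence
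$$\mu\cdot x\in\mu\cdot c+\VV\qquad\text{and}\qquad\lambda\cdot y\in\theta^{-1}(\lambda\cdot c)+\VV.$$
Both vectors lie in $E\setminus\VV$, so they have dimension $\delta$ over $M$. It follows that $\dim(Y)=\delta$, that $x$ is algebraic over $M$ and $\mu\cdot x$, and that $y$ is algebraic over $M$ and $\lambda\cdot y$. In particular, $x,y\in A^n$.

Modulo $E$, write $x_i=\sum_{b\in B}\alpha_bb$ and $y_i=\sum_{b\in B}\beta_bb$ with coefficients in $K$. As $x_i+\theta y_i\in E$, we get $\alpha_b+\beta_bX=0$ in $F$ for all $b$. Since $d\geq2$, all coefficients vanish. So $x,y\in E^n$. By \eqref{eq_generic}, the entries of $x$ span a $K$-space of dimension at most one modulo $\VV$, and so do the entries of $y$. Therefore the entries of $c$ span an $F$-space of dimension at most two modulo $\VV$, and $n=2$.
\end{proof}

\begin{lemma}\label{lem_lines}
For every family $(Y_w)$ of subsets of $\VV^2$ there is a finite $S\subseteq K^2\setminus\{0\}$ with the following property. Let $(\mm,\theta)\models T^*$, let $Y_b$ be non-free, and let $Y'\subseteq Y_b$ be definable of dimension $\delta$. Then, in some elementary extension, $Y'$ has infinite intersection with an $S$-hyperplane.
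\end{lemma}
\begin{proof}
Consider the family $Z_{w,e}:=Y_w\cap(Y_w+e)$. By \eqref{eq_sum} and Lemma \ref{lem_compact}(i), there is a finite $S$ such that every member $Z$ of this family with $Z+\theta(Z)\neq\VV^2$ is covered by finitely many $S$-hyperplanes.

Cover $Y_b$ by hyperplanes $H_1,\dots,H_N$ over $M$. Each has dimension $\delta$. One of them, say $H=\{x:\lambda\cdot x=u\}$, satisfies $\dim(Y'\cap H)=\delta$. In an elementary extension of $(\mm,\theta)$, choose $a,a'\in Y'\cap H$ with $\dim(aa'/M)=2\delta$. Set $e:=a-a'$ and $Z:=Z_{b,e}$. Since $\lambda\cdot e=0$, we have $\dim(e/M)\leq\delta$, and thus $\dim(e/M)=\dim(a/Me)=\delta$. As $a\in Z\cap Y'$, the set $Z\cap Y'$ is infinite.

If $\mu\in K^2$ is not a multiple of $\lambda$, then $\mu\cdot e$ is not in $\mm$, since otherwise $e$ would be. So $H_i\cap(H_j+e)$ has at most one point unless $H_i$ and $H_j$ are both parallel to $H$. It follows that $\lambda\cdot Z$ is finite. Then $\lambda\cdot(Z+\theta(Z))$ is finite too, so $Z+\theta(Z)$ is not the whole plane. Thus finitely many $S$-hyperplanes cover $Z$, and one of them contains infinitely many points of $Y'$.
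\end{proof}

\begin{theorem}\label{thm_irr}
Let $C$ be irreducible. If $K$ is finite or $\acl$ has the exchange property in $T$, then $T$ satisfies \Hfour{}.
\end{theorem}
\begin{proof}
We prove $\Hfour{}_n$ by induction on $n$, using Lemma \ref{lem_compact}(ii). A subset of $\VV$ is free if and only if it is infinite. So for $n=1$ the implication \eqref{eq_sum} is an equivalence, and we are done.

Let $n\geq2$, let $(Y_w)$ be a family of subsets of $\VV^n$, and let $Y_b$ be free in a model of $T^*$. We may assume that case (ii) of Lemma \ref{lem_reduction} holds. If $K$ is finite, let $S:=K^n\setminus\{0\}$. Otherwise let $S$ be any non-empty finite set of non-zero vectors which, if $n=2$, contains the set from Lemma \ref{lem_lines}. Take the corresponding family $(Y'_w)$, and let $\sigma(w)$ be the $L_\theta$-formula
$$Y'_w+\theta(Y'_w)=\VV^n.$$
It holds of $b$ by \eqref{eq_sum}. Suppose that it holds of some $b'$, in a model of $T^*$, for which $Y_{b'}$ is not free.

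If $K$ is finite, then $Y'_{b'}$ is covered by finitely many hyperplanes and meets each in a finite set. So it is finite, contradicting $\sigma(b')$. If $K$ is infinite, then $\acl$ has the exchange property, and $\dim(Y'_{b'})\leq\delta$ because $Y'_{b'}$ has a finite-to-one definable map to $\VV$. Lemma \ref{lem_small} gives $n=2$ and $\dim(Y'_{b'})=\delta$. Now Lemma \ref{lem_lines} contradicts the finiteness of the fibers on $Y'_{b'}$. Hence $\sigma(w)$ implies that $Y_w$ is free.
\end{proof}

\section{The o-Minimal Case}

In this section $T$ is a complete o-minimal expansion of the theory of ordered groups. It is \textbf{linear} if all definable functions are piecewise affine, in the sense of \cite[Section 3.3]{Chi26c}. Until Section \ref{sec_trichotomy}, we assume that $T$ is non-linear. We use the following two facts, and we refer to \cite{Dri98} for cell decomposition and for calculus over a real closed field.

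\begin{fact}[\cite{PS98}, see also Section 3.3 in \cite{Chi26c}]
A non-linear o-minimal expansion of an ordered group defines a real closed field on an interval, with the induced order.
\end{fact}

\begin{fact}[\cite{Pil88}]
A definable group of dimension $\delta$ has a finite definable atlas, with charts onto open subsets of $M^\delta$, that makes it a topological group.
\end{fact}

\noindent Fix $\mm\models T$ and such a field $R$. The existence of a local one-parameter subgroup is unaffected by passing to elementary extensions, so we may assume that $\mm$ is a monster model. Arithmetic in $R^q$ refers to the field operations. Set $\delta:=\dim(\VV)$.

\subsection{Differentiating Maps into the Vector Space}

The material of this subsection is standard (compare \cite{Pil88,OPP96}). We give the arguments because $R$ need not be all of $M$.

Translating by the ambient group of $\mm$, we find a chart $\kappa$ from a neighborhood of $0\in\VV$ onto an open subset of $R^\delta$. Choose $a,b\in\VV$ close to $0$, generic and independent over the parameters used so far. In the chart $\kappa$, the map $(u,v)\mapsto(u+(v+b))-(a+b)$ is $C^2$ near $(a,a)$, since each of its three steps is applied at a generic point. It sends $(a+x,a+y)$ to $a+x+y$. So in the chart $x\mapsto\kappa(a+x)-\kappa(a)$, addition is $C^2$ near $(0,0)$. We fix this last chart and write $\vv:=R^\delta$. We also fix a finite set $A_0$ over which $R$ and the chart are defined.

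\begin{definition}
A definable map $\phi$ from an open subset of $R^q$ to $\VV^n$ is $C^2$ if, for every $s$ in its domain, the map $h\mapsto\phi(s+h)-\phi(s)$ is $C^2$ near $0$ when read in the chart. The derivative of this map at $0$ is denoted by $D\phi(s)\colon R^q\to\vv^n$, and its columns by $D_i\phi(s)$. We let $\gf(\phi)\subseteq\vv^n$ be the $R$-span of all the vectors $D_i\phi(s)$.
\end{definition}

\noindent These notions are uniformly definable in families, and $D$ obeys the chain rule under changes of the variable $s$.

\begin{lemma}\label{lem_calculus}
The following hold:
\begin{enumerate}[(i)]
\item If $A\supseteq A_0$ is small, then an $A$-definable map from a subset of $R^q$ to $\VV^n$ is defined and $C^2$ near every point of its domain that is generic in $R^q$ over $A$.
\item If $\phi$ is $C^2$ on an open box, then $D\phi$ is $C^1$, and $\phi$ is constant if and only if $D\phi=0$.
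\item The field $K$ acts $R$-linearly on $\vv$, making it a $K$-vector space. Sums and scalar multiples of $C^2$ maps are $C^2$, with $D(\phi+\psi)=D\phi+D\psi$ and $D(\lambda\phi)=\lambda D\phi$.
\item If $\phi$ is $C^2$, then $\partial_iD_j\phi=\partial_jD_i\phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Translations by small elements are local $C^2$ diffeomorphisms in the chart. Suppose that $\phi$ is continuous near $s_0$, and read $\tilde\phi:=\phi-\phi(s_0)$ in the chart. Near $s_0$, the map $\phi$ is $C^2$ exactly where $\tilde\phi$ is. There $D\phi(s)=J(\tilde\phi(s))\,d\tilde\phi(s)$, where $J(x)$ is the inverse of the derivative at $0$ of translation by $x$. The matrix $J(x)$ is a $C^1$ function of $x$. This gives (ii). It also gives (i), since definable maps are generically continuous and definable maps over $R$ are generically $C^2$.

By (i), multiplication by $\lambda\in K$ is $C^2$ near some small $a$. As $\lambda x=\lambda(x+a)-\lambda a$, it is $C^2$ near $0$. Let $\lambda$ act on $\vv$ by its derivative at $0$. The derivative of addition at $(0,0)$ is $(\xi,\eta)\mapsto\xi+\eta$, so (iii) follows from the chain rule.

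For (iv), let $\mathbf{e}_i$ denote the standard basis vectors, and read
$$\Phi(u,v):=\phi(s+u\mathbf{e}_i+v\mathbf{e}_j)-\phi(s+u\mathbf{e}_i)-\phi(s+v\mathbf{e}_j)+\phi(s)$$
in the chart. It is $C^2$ and vanishes on both axes. Hence $\partial_v\Phi(u,0)=D_j\phi(s+u\mathbf{e}_i)-D_j\phi(s)$ by (iii), and so $\partial_u\partial_v\Phi(0,0)=\partial_iD_j\phi(s)$. Symmetrically, $\partial_v\partial_u\Phi(0,0)=\partial_jD_i\phi(s)$. The two mixed derivatives agree.
\end{proof}

\subsection{A Criterion for (H4)}

In the next two lemmas, we assume that $\VV$ has no local one-parameter subgroup. All $C^2$ maps are definable and have open boxes as domains.

\begin{lemma}\label{lem_rigid}
If $\phi$ is a non-constant $C^2$ map to $\VV^n$, then $\gf(\phi)$ contains a non-zero vector with coordinates in $\dcl(A_0)$.
\end{lemma}
\begin{proof}
Among the non-zero subspaces of $\gf(\phi)$ of the form $\gf(\psi_0)$, with $\psi_0$ a $C^2$ map, choose one $\hf=\gf(\psi_0)$ of least dimension $r$. Choose a basis $D_{i_1}\psi_0(p_1),\dots,D_{i_r}\psi_0(p_r)$ of $\hf$, and set
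$$\psi(s_1,\dots,s_r):=\sum\nolimits_{l=1}^r\psi_0(p_l+s_l\mathbf{e}_{i_l}).$$
On a small box $B$ around $0$, every $D\psi(s)$ is an isomorphism from $R^r$ onto $\hf$.

After permuting the coordinates of $\vv^n=R^{n\delta}$, the space $\hf$ is the graph of a matrix $H\colon R^r\to R^{n\delta-r}$. It suffices to show that all entries of $H$ lie in $\dcl(A_0)$. Suppose that $t_0:=H_{ij}$ does not.

By exchange, there is a finite $A\supseteq A_0$ such that $t_0\notin\dcl(A)$ and $\psi$ is $At_0$-definable. So there are $A$-definable maps $\Psi(s,t)$ and $H(t)$ with $\Psi(\cdot,t_0)=\psi$ and $H(t_0)=H$. Since $t_0$ is generic over $A$, the following holds for all $t$ near $t_0$: the map $\Psi(\cdot,t)$ is $C^2$ on a box, its derivative at each point has the graph of $H(t)$ as its image, and $H_{ij}(t)=t$. Choose $s_0\in B$ generic over $At_0$. Then $\Psi$ is $C^2$ near $(s_0,t_0)$, and $H$ is $C^1$ near $t_0$.

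Consider the linear forms $\ell_t(\xi):=\xi_{r+i}-\sum_{l\leq r}H_{il}(t)\xi_l$, and let $\ell'$ be the derivative of $\ell_t$ at $t_0$. As $H'_{ij}(t_0)=1$, the form $\ell'$ does not vanish on $\hf$. Differentiate the identity $\ell_t(D_{s_l}\Psi(s,t))=0$ in $t$, and apply Lemma \ref{lem_calculus}(iv). Near $s_0$ we obtain
$$\partial_lu(s)=\ell'(D_l\psi(s)),\qquad\text{where }u(s):=-\ell_{t_0}(D_t\Psi(s,t_0)).$$
Thus $u$ is a definable $C^2$ function, and its differential $\ell'\circ D\psi$ is nowhere zero.

If $r\geq2$, the implicit function theorem gives a definable $C^2$ curve $\alpha$ through $s_0$, with non-zero derivative, along which $u$ is constant. Then $0\neq\gf(\psi\circ\alpha)\subseteq\hf\cap\Ker(\ell')$. This contradicts the minimality of $r$.

If $r=1$, then $u$ is invertible near $s_0$. For small $v$, set $\gamma(v):=\psi(u^{-1}(u(s_0)+v))-\psi(s_0)$. We have $D\gamma(v)\in\hf$ and $\ell'(D\gamma(v))=1$, so $D\gamma$ is a non-zero constant. For fixed $v'$, the map $v\mapsto\gamma(v+v')-\gamma(v)$ has derivative zero, so it is constantly $\gamma(v')$. Hence some coordinate of $\gamma$ is a local one-parameter subgroup of $\VV$, contrary to our assumption.
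\end{proof}

\noindent For a $C^2$ map $\phi$ to $\VV^n$, Lemma \ref{lem_calculus} shows that
$$\Lambda(\phi):=\{\lambda\in K^n:\lambda\cdot\phi\text{ is constant}\}=\{\lambda\in K^n:\lambda\cdot\xi=0\text{ for all }\xi\in\gf(\phi)\}.$$

\begin{lemma}\label{lem_finite}
For a definable family $(\phi_w)$ of $C^2$ maps to $\VV^n$, only finitely many subspaces $\Lambda(\phi_w)$ occur.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n\leq1$ being clear. Constant maps give $\Lambda(\phi_w)=K^n$. By Lemma \ref{lem_rigid} and saturation, there are finitely many non-zero $\xi_i\in\vv^n$ such that, for every non-constant $\phi_w$, the space $\gf(\phi_w)$ contains some $\xi_i$. Let $P_i$ be a matrix whose rows form a basis of the proper subspace $\{\lambda\in K^n:\lambda\cdot\xi_i=0\}$. If $\xi_i\in\gf(\phi_w)$, then $\Lambda(\phi_w)=\{\nu P_i:\nu\in\Lambda(P_i\phi_w)\}$. Since $P_i$ has fewer than $n$ rows, the induction hypothesis applies to the family $(P_i\phi_w)$.
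\end{proof}

\begin{theorem}\label{thm_criterion}
The theory $T$ satisfies \Hfour{} if and only if $\VV$ has no local one-parameter subgroup. In particular, the latter condition does not depend on the choice of $\mm$ and $R$.
\end{theorem}
\begin{proof}
Let $\gamma$ be a local one-parameter subgroup. Then $K$ has characteristic zero, since in characteristic $p$ we would have $\gamma(s)=p\gamma(s/p)=0$. For $q\in(0,1)\subseteq R$, let $Y_q:=\{(\gamma(s),\gamma(qs)):|s|<\epsilon\}$. For rational $q$ we have $\gamma(qs)=q\gamma(s)$, so $Y_q$ is an infinite subset of the hyperplane $x_2=qx_1$. If \Hfour{} held, Lemma \ref{lem_compact}(i) would give a finite $S$ such that each of these sets is covered by finitely many $S$-hyperplanes. Then $S$ would contain a multiple of $(q,-1)$ for every rational $q\in(0,1)$, which is impossible.

Now assume that there is no local one-parameter subgroup. We prove the following by induction on $r$.
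\begin{quote}
For every definable family of maps $\phi_w\colon Z_w\to\VV^n$ with $Z_w\subseteq M^r$, there are a finite $S$ and $N\in\mathbb{N}$ such that each non-free image $\phi_w(Z_w)$ is covered by $N$ many $S$-hyperplanes.
\end{quote}
Applied to inclusion maps, this gives \Hfour{}, because $T$ is complete. The case $r=0$ is trivial.

Let $r\geq1$. Consider all $C^2$ maps on open boxes in $R^r$ that are obtained by composing a translation of $M^r$ with some $\phi_w$. They form a definable family. By Lemma \ref{lem_finite}, there is a finite $S_0\subseteq K^n\setminus\{0\}$ that meets every non-zero subspace $\Lambda(\phi)$ arising from this family.

Let $O_w$ be the set of interior points of $Z_w$ near which $\mu\cdot\phi_w$ is constant for some $\mu\in S_0$. A locally constant definable map has finite image. By uniform finiteness, $\phi_w(O_w)$ is therefore covered by a bounded number of $S_0$-hyperplanes.

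Suppose that $\phi_w(Z_w)$ is not free. We claim that $Z_w\setminus O_w$ has empty interior. Otherwise it contains an open box that $\phi_w$ maps into a single hyperplane. After shrinking, this box is a translate of a box in $R^r$ on which the resulting map $\phi$ is $C^2$. Then $\Lambda(\phi)\neq0$, so some $\mu\in S_0$ makes $\mu\cdot\phi_w$ constant on the box. This contradicts the definition of $O_w$.

By cell decomposition, those sets $Z_w\setminus O_w$ that have empty interior are, uniformly in $w$, unions of boundedly many definable images of subsets of $M^{r-1}$. Subsets of non-free sets are non-free, so the induction hypothesis completes the proof.
\end{proof}

\subsection{The Trichotomy}\label{sec_trichotomy}

\begin{fact}[the main theorem of \cite{Chi26c}]\label{fact_chini}
Let $C$ be non-trivial, and let $T$ be a complete and model-complete o-minimal expansion of the theory of ordered groups. If $T$ is linear, then it satisfies \Hfour{} and $T\theta^C$ is distal. If $T$ is non-linear and satisfies \Hfour{}, then $T\theta^C$ has $\operatorname{TP}_2$ and $\operatorname{SOP}$, and is $\operatorname{NATP}$.
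\end{fact}

\begin{proof}[Proof of Theorem \ref{thm_A}]
Case (i) is part of Fact \ref{fact_chini}. In case (ii), $T$ satisfies \Hfour{} by Theorem \ref{thm_criterion}, so Facts \ref{fact_suff} and \ref{fact_chini} apply. In case (iii), \Hfour{} fails by Theorem \ref{thm_criterion}. Since $\acl$ has the exchange property in o-minimal theories, Theorem \ref{thm_B} shows that $T^C_\theta$ has no model companion.
\end{proof}

\section{A Model Companion Without (H4)}\label{sec_counter}

Fix an infinite field $K$ and $n\geq3$. Throughout this section, $f\in K[X]$ is monic and irreducible of degree $d<n$, and $F:=K[X]/(f)$. We allow $d=1$.

Our theory has a relation $P(x,w)$, with $x\in\VV^n$, whose fibers over certain constants are covered by finitely many hyperplanes while all other fibers are free. The points of $P$ are kept so independent that an $F$-linear problem solved by points lying on no hyperplane is also solved by points lying on sufficiently general ones.

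\subsection{Patterns and Directions}

\begin{definition}
A \textbf{pattern} is a non-empty finite sequence $\mu=(\mu_1,\dots,\mu_r)$ of non-zero vectors in $K^n$. For $n$-tuples $x_1,\dots,x_r$ in a $K$-vector space, we set $\mu(x_1,\dots,x_r):=\sum_j\mu_j\cdot x_j$.
\end{definition}

\noindent We write the set of all patterns as the union of a chain $\Sigma_0\subseteq\Sigma_1\subseteq\cdots$ as follows.
\begin{enumerate}[(i)]
\item If $K$ is countable, write $K$ as an increasing union of finite sets $K_k$. Let $\Sigma_k$ be the finite set of patterns of length at most $k$ with entries in $K_k$.
\item If $K$ is uncountable, it has an infinite transcendence basis $B$ over its prime field. Choose disjoint subsets $B_k\subseteq B$ with $|B_k|=nk$. Let $K_k$ be the relative algebraic closure in $K$ of the subfield generated by $B\setminus\bigcup_{i\geq k}B_i$. Then $K=\bigcup_kK_k$, and $B_k$ is algebraically independent over $K_k$. Let $\Sigma_k$ be the set of all patterns with entries in $K_k$.
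\end{enumerate}
Each $\Sigma_k$ is closed under permutations and under passing to non-empty subsequences. The \textbf{height} $h(\mu)$ is the least $k$ with $\mu\in\Sigma_k$. For a subset $A$ of a $K$-vector space, set
$$A_k:=\{0\}\cup A\cup\{\mu(y_1,\dots,y_r):\mu\in\Sigma_k,\ y_1,\dots,y_r\in A^n\}.$$

\begin{lemma}\label{lem_directions}
There are finite sets $S_0\subseteq S_1\subseteq\dots\subseteq K^n\setminus\{0\}$ with the following property, for every $f$ as above. Let $A\subseteq F^s$ be finite, and let $x_1,\dots,x_m\in A^n$ be tuples whose $nm$ entries are $K$-linearly independent. Then for all sufficiently large $k$ there are $\lambda_1,\dots,\lambda_m\in S_{k+1}$ such that
$$v,\ \lambda_1\cdot x_1,\ \dots,\ \lambda_m\cdot x_m$$
are $F$-linearly independent for every non-zero $v\in A_k-A_k$.
\end{lemma}
\begin{proof}
Let $t_1,\dots,t_m$ be $n$-tuples of indeterminates, and let $v\in F^s$ be non-zero. We claim that $v,t_1\cdot x_1,\dots,t_m\cdot x_m$ are linearly independent over $F(t)$.

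Otherwise, fix a non-trivial relation. Let $J\neq\varnothing$ be the set of those $j$ for which $t_j\cdot x_j$ has a non-zero coefficient, and let $W$ be the $F(t)$-span of these vectors. Fix $j\in J$. Then $W$ is spanned by the $t_i\cdot x_i$ with $i\in J\setminus\{j\}$, together with $v$ if $v$ occurs in the relation. So $W$ is cut out by linear forms with coefficients in $F(t_i:i\neq j)$. Such a form vanishes on $t_j\cdot x_j$ only if it vanishes on every entry of $x_j$. Thus $W$ contains all entries of all $x_j$ with $j\in J$. These entries therefore span an $F$-space of dimension at most $|J|$, whose $K$-dimension is at most $d|J|<n|J|$. This contradicts their independence and proves the claim.

So some maximal minor $\Delta_v(t)\in F[t]$ of these $m+1$ vectors is non-zero. It suffices to find $\lambda_1,\dots,\lambda_m\in S_{k+1}$ at which $\Delta_v$ is non-zero for all non-zero $v\in A_k-A_k$.

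If $K$ is countable, there are countably many choices of $(f,s,A,x_1,\dots,x_m)$. Enumerate them. For each of the first $k$ choices the set $A_k$ is finite, so suitable non-zero $\lambda_j\in K^n$ exist because $K$ is infinite. Add them to $S_k$ to obtain $S_{k+1}$.

If $K$ is uncountable, split $B_k$ into $k$ many $n$-tuples and add these to $S_k$ to obtain $S_{k+1}$. For large $k\geq m$, the coordinates of the elements of $A$ are algebraic over $K_k$. Then so are the coefficients of all the relevant $\Delta_v$. Any $m$ of the new tuples will therefore do.
\end{proof}

\subsection{A Universal Theory}

Let $L$ be the language of $K$-vector spaces together with constants $e_k$ for $k\in\mathbb{N}$ and an $(n+1)$-ary relation symbol $P$. For each pattern $\mu$ of length $r$, we also add a tuple $g_\mu$ of $r(n+1)$ unary function symbols, and we regard $g_\mu(v)$ as a list of $r$ many $(n+1)$-tuples.

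A \textbf{point} is a tuple $p=(x,w)\in P$, where $x$ is an $n$-tuple, called the \textbf{position} of $p$. The \textbf{level} of $p$ is the least $k$ such that $\lambda\cdot x=0$ for some $\lambda\in S_k$, or $\infty$ if there is no such $k$. Having level at most $k$ is a quantifier-free condition. A sequence $\bar p=(p_1,\dots,p_r)$ is \textbf{admissible} for a pattern $\mu$ of length $r$ if it consists of distinct points of level greater than $h(\mu)$. We write $\mu(\bar p)$ for the value of $\mu$ on their positions.

\begin{definition}
The universal $L$-theory $U$ has the following axioms:
\begin{enumerate}[label=\textup{(U\arabic*)},leftmargin=*]
\item The universe is a $K$-vector space, and the $e_k$ are pairwise distinct.
\item Every point of the form $(x,e_k)$ has level at most $k$.
\item If $\bar p$ is admissible for $\mu$, then $g_\mu(\mu(\bar p))$ is a permutation of $\bar p$.
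\end{enumerate}
The universal $L_\theta$-theory $U_f$ says in addition that $\theta$ is an endomorphism with $f[\theta]=0$.
\end{definition}

\noindent These theories are consistent, as $P$ may be empty. The models of $U_f$ are $F$-vector spaces.

\begin{lemma}\label{lem_indep}
Let $\mm\subseteq\nn$ be models of $U$, and let $p_1,\dots,p_m\in P^\nn\setminus P^\mm$ be distinct. If all $p_j$ have infinite level, then the $nm$ entries of their positions are $K$-linearly independent over $M$. If $K$ is uncountable and all $p_j$ have level greater than $k$, then these entries are $K_k$-linearly independent over $M$.
\end{lemma}
\begin{proof}
A non-trivial relation gives a pattern $\mu$ and an admissible subsequence $\bar p$ with $\mu(\bar p)\in M$. By (U3), the points of $\bar p$ then lie in $\mm$, a contradiction.
\end{proof}

\begin{lemma}\label{lem_freeext}
Let $\mm\models U$, let $E\supseteq M$ be a $K$-vector space, and let $\Pi\subseteq E^{n+1}\setminus M^{n+1}$ be finite. Interpret $P$ on $E$ as $P^\mm\cup\Pi$. Let $\mu$ be a pattern with entries in a subfield $K'\subseteq K$. Suppose that the entries of the positions of the points in $\Pi$ of level greater than $h(\mu)$ are $K'$-linearly independent over $M$. Then $g^\mm_\mu$ extends to $E$ so that \textup{(U3)} holds for $\mu$.
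\end{lemma}
\begin{proof}
If $\bar p$ is admissible and $\mu(\bar p)\in M$, then $\bar p$ contains no point of $\Pi$, and (U3) holds for $\bar p$ in $\mm$. So it suffices to show that admissible sequences $\bar p,\bar q$ with $\mu(\bar p)=\mu(\bar q)$ are permutations of each other.

By independence, the same points of $\Pi$ occur in $\bar p$ and $\bar q$, with the same coefficient vectors. Cancel them. If anything remains, then after reordering it is an equation $\nu(\bar p')=\nu(\bar q')$ in $\mm$, where $\nu$ is a subsequence of $\mu$. Since $h(\nu)\leq h(\mu)$, the sequences $\bar p'$ and $\bar q'$ are admissible for $\nu$. By (U3) for $\nu$, they are permutations of each other.
\end{proof}

\subsection{Existence of the Model Companion}

Call an extension $\mm\subseteq\nn$ of models of $U_f$ \textbf{small} if $\dim_F(N/M)$ is finite and $P^\nn\setminus P^\mm$ is a finite set of points of finite level.

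\begin{lemma}\label{lem_specialize}
Let $\mm\subseteq\nn$ be models of $U_f$. Every quantifier-free $L_\theta(M)$-formula $\varphi(z)$ that is realized in $\nn$ is realized in a small extension of $\mm$.
\end{lemma}
\begin{proof}
Let $\nn\models\varphi(a)$, and let $A$ be the finite set consisting of the entries of $a$ and the values of all subterms of $\varphi(a)$. Set $E:=M+\langle A\rangle_F$ and $\Pi:=(P^\nn\cap A^{n+1})\setminus P^\mm$. Let $x_1,\dots,x_m$ be the positions of the points in $\Pi$ of infinite level. By Lemma \ref{lem_indep}, their entries are $K$-linearly independent over $M$.

Apply Lemma \ref{lem_directions} in $E/M\cong F^s$, with $k$ larger than all finite levels occurring in $\Pi$. Let $\lambda_1,\dots,\lambda_m\in S_{k+1}$ be the resulting vectors, and let
$$\pi\colon E\to E':=E/\langle\lambda_1\cdot x_1,\dots,\lambda_m\cdot x_m\rangle_F$$
be the quotient map. It is injective on $D:=M+A_k$. Indeed, suppose that $v,v'\in D$ and $v-v'=\sum_j\alpha_j(\lambda_j\cdot x_j)$. Reducing modulo $M$, the choice of the $\lambda_j$ gives first $v-v'\in M$, and then $\alpha_j=0$ for all $j$.

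Identify $M$ with $\pi(M)$, and interpret $P$ on $E'$ as $P^\mm\cup\pi(\Pi)$. For each function symbol $g$ from some $g_\mu$, set $g(\pi(v)):=\pi(g^\nn(v))$ if $v\in D$ and $g^\nn(v)\in E$. Give $g$ the value $0$ elsewhere. By injectivity on $D$, this defines an extension of $\mm$ in which $\varphi(\pi(a))$ holds. The map $\pi$ does not raise levels, and every point of $\pi(\Pi)$ has level at most $k+1$. It remains to check the axioms.

For (U2), let $(x,w)\in\Pi$ with $\pi(w)=e_l$. Then $w=e_l$, so $(x,w)$ and its image have level at most $l$.

For (U3), let $\pi(\bar p)$ be admissible for $\mu$, where $\bar p$ consists of points in $P^\mm\cup\Pi$. Then $\bar p$ is admissible for $\mu$ in $\nn$. If no point of $\Pi$ occurs in $\bar p$, then $\mu(\bar p)\in M$. If one does, its image has level greater than $h(\mu)$ and at most $k+1$. Hence $\mu\in\Sigma_k$ and $\mu(\bar p)\in M+A_k$. In both cases $\mu(\bar p)\in D$, and $g^\nn_\mu(\mu(\bar p))$ is a permutation of $\bar p$. So (U3) carries over to $E'$.
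\end{proof}

\begin{lemma}\label{lem_transfer}
Let $\nn$ be a small extension of $\mm$, let $\varphi(z;w)$ be quantifier-free, and let $b$ be a tuple in $\mm$ with $\nn\models\exists z\,\varphi(z;b)$. Then $b$ satisfies in $\mm$ an $L_\theta$-formula $\chi(w)$ with the following property: whenever $\mm'\models U_f$ and $\mm'\models\chi(b')$, the formula $\varphi(z;b')$ is realized in a model of $U_f$ extending $\mm'$.
\end{lemma}
\begin{proof}
Let $k$ bound the levels of the points in $\Pi:=P^\nn\setminus P^\mm$. Let $\Gamma$ be a finite set of patterns that contains those occurring in $\varphi$, and that contains $\Sigma_k$ if $K$ is countable. Introducing variables for subterms, we may assume that $\varphi$ is
$$\varphi_0(z;w)\wedge\bigwedge\nolimits_{\mu\in\Gamma}\bigwedge\nolimits_{i\in I}g_\mu(z_i)=z_{\mu,i},$$
where no $g_\mu$ occurs in $\varphi_0$, the $z_i$ are variables from $z$, and the $z_{\mu,i}$ are subtuples of $z$. Let $a$ realize $\varphi(z;b)$ in $\nn$.

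Write $N=M\oplus F^s$, and let $c$ list the $M$-components of the entries of $a$ and of the points in $\Pi$. Given $\mm'\models U_f$ and tuples $b',c'$ in $\mm'$, set $N':=M'\oplus F^s$. Define $a'$, and $p'$ for $p\in\Pi$, by replacing $c$ with $c'$ and keeping the $F^s$-components. Interpret $P$ on $N'$ as $P^{\mm'}\cup\Pi'$, where $\Pi':=\{p':p\in\Pi\}$. Consider the following conditions:
\begin{enumerate}[(1)]
\item The map $p\mapsto p'$ is injective and preserves levels, and the points of $\Pi'$ satisfy (U2) for $e_0,\dots,e_k$.
\item $\varphi_0(a';b')$ holds in $N'$.
\item For each $\mu\in\Gamma$, the map $g_\mu^{\mm'}$ has an extension to $N'$ that satisfies (U3) and sends $a'_i$ to $a'_{\mu,i}$ for all $i\in I$.
\end{enumerate}
They hold for $(\mm,b,c)$. We claim that they are expressed by a single formula in $(b',c')$, evaluated in $\mm'$.

Condition (3) puts three kinds of requirements on the value at $v\in N'$. It must be $g^{\mm'}_\mu(v)$ if $v\in M'$. It must be $a'_{\mu,i}$ if $v=a'_i$. It must be a permutation of $\bar p$ if $v=\mu(\bar p)$ with $\bar p$ admissible. A suitable map exists if and only if any two requirements on the same $v$ are compatible.

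So all three conditions are built from linear equations, applications of $g_\mu^{\mm'}$ inside $\mm'$, and quantifiers over points. A quantifier over points splits into a quantifier over $P^{\mm'}$ and finitely many cases for $\Pi'$. A linear equation splits into an equation in $\mm'$ and an equation in $F^s$ whose truth does not depend on $\mm'$. This proves the claim. Let $\chi(b')$ say that some $c'$ satisfies (1)--(3).

Assume $\chi(b')$. Axiom (U2) holds in $N'$, since the points of $\Pi'$ have level at most $k$. For $\mu\in\Gamma$, interpret $g_\mu$ as in (3). For $\mu\notin\Gamma$, we use Lemma \ref{lem_freeext}. If $K$ is countable, then $h(\mu)>k$, so its hypothesis is vacuous. If $K$ is uncountable, its hypothesis holds for $\Pi$ with $K'=K_{h(\mu)}$, by Lemma \ref{lem_indep}. It then holds for $\Pi'$, as it depends only on levels and $F^s$-components. We obtain a model of $U_f$ that extends $\mm'$ and satisfies $\varphi(a';b')$.
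\end{proof}

\begin{theorem}\label{thm_companion}
The theory $U_f$ has a model companion $U_f^*$.
\end{theorem}
\begin{proof}
Add to $U_f$ the sentences $\forall w\,(\chi(w)\to\exists z\,\varphi(z;w))$ for all pairs $(\chi,\varphi)$ with the property stated in Lemma \ref{lem_transfer}. Every existentially closed model of $U_f$ satisfies them. Conversely, every model of the resulting theory is existentially closed, by Lemmas \ref{lem_specialize} and \ref{lem_transfer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_C}]
For $f=X$ we have $\theta=0$, so Theorem \ref{thm_companion} shows that $U$ has a model companion $U^*$. Let $T$ be any completion of $U^*$, and let $\VV$ be the universe.

We first show that \Hfour{} fails. Let $Y_w:=\{x:P(x,w)\}$. By (U2), no $Y_{e_k}$ is free. Let $\mm\models T$, and let $b\in M$ be different from all $e_k$. Extend $M$ by an $n$-tuple $u$ that is linearly independent over $M$, and add the single point $(u,b)$. By Lemma \ref{lem_freeext}, this can be made into a model of $U$. That model embeds into a model of $U^*$, which is an elementary extension of $\mm$. Hence $Y_b$ is free. A formula expressing that $Y_w$ is not free would thus define $\{e_k:k\in\mathbb{N}\}$ in every model of $T$, contradicting compactness.

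Now let $C$ be irreducible with $\mipo(C)=f$ of degree less than $n$, so that $T^C_\theta$ is $T\cup U_f$. By Fact \ref{fact_extend}, every model of $U_f$ embeds into a model of $U^*\cup U_f$. So the $L$-reduct of a model of $U_f^*$ is existentially closed in a model of $U^*$. As $U^*$ is $\forall\exists$-axiomatizable, it follows that $U_f^*\models U^*$.

Every $(\mm,\theta)\models T^C_\theta$ embeds into a model of $U_f^*$. Since $U^*$ is model-complete, this embedding is $L$-elementary, so the larger model also satisfies $T$. Hence the model-complete theory $T\cup U_f^*$, which contains $T^C_\theta$, is the model companion of $T^C_\theta$.
\end{proof}

\end{document}
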